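\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mean}{\operatorname*{mean}}
\newcommand{\br}{\vspace{3 mm}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
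\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Stiff actions and polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stationary measures, stiffness, compact abelian groups, elementary
groups, PI rings}
\thanks{{\it 2020 Mathematics Subject Classification.}
Primary 37A15, 22D40. Secondary 60B15, 16R20, 16R50.}

\begin{abstract}
For a countable ring $R$ the elementary group $E_d(R)$ acts on the compact
group dual to $R^d$. When $R=\Z$ this is the action of $SL(d,\Z)$ on the torus.
We consider Furstenberg's stiffness problem for these actions: is every
stationary measure invariant? We show that the answer is positive for every
commutative ring, and that for a right Noetherian ring it is positive if and
only if the ring satisfies a polynomial identity. No moment condition is placed
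on the random walk. Over the group ring of a free group stiffness fails even
for a symmetric, finitely supported walk.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A hyperbolic automorphism of the torus $\T^d$ has a great many invariant
measures. The whole group $SL(d,\Z)$ has very few: the ergodic ones are Haar
measure and the uniform measures on finite orbits (see \cite{Bu}). A probability
measure $m$ on the group defines the a priori larger class of stationary
measures, the solutions of $m*\mu=\mu$. Furstenberg \cite{F2} called an action
stiff if all of these are invariant. He proved stiffness of the torus for a
specially constructed $m$, and suggested that it should hold for every
generating $m$.

Benoist and Quint \cite{BQ} proved this for finitely supported $m$, and
Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} under an exponential
moment condition. Their theorems apply to Zariski dense subgroups as well.
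Recently Frisch and Vigdorovich \cite{FV} removed all conditions on the size of
the steps. They also replaced $\Z$ by an infinite integral domain $R$, and the
torus by the compact group dual to $R^d$. For $SL(d,R)$ and its subgroups of
finite index they show that a stationary measure which gives no mass to the
$R$-torsion points is Haar measure. They deduce stiffness when every nonzero
ideal of $R$ has finite index. That theorem does not decide stiffness for
$\Z[t]$, or for rings which have zero divisors or are not commutative.

Here we ask which rings give stiff actions, and we answer the question for
commutative rings and for right Noetherian rings. The acting group is any group
between the elementary group $E_d(R)$ and $GL(d,R)$, with $d\ge2$. For
\emph{every} countable commutative ring the action is stiff, and the ergodic
stationary measures are homogeneous (theorem \ref{comm}). For a right Noetherian
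ring the action is stiff \emph{if and only if the ring satisfies a polynomial
identity} (theorem \ref{main}). Among simple rings and noncommutative domains,
too, a polynomial identity is necessary. Over the group ring of a free group
stiffness fails for a symmetric walk of finite support (theorem \ref{free}).
These failures cannot be detected from invariant measures or orbit closures,
which are homogeneous over every ring. We do not obtain a characterization among
all rings, and we do not treat proper subgroups of $E_d(R)$.

From \cite{FV} we take the idea of passing to a limit along the random walk so as
to obtain a random additive character of the matrix ring. We show that with
positive probability this character vanishes on an ideal of finite index. The
main work is to carry this information back to the original measure, and this
is where the centers of the quotients of $R$ enter. In the converse direction we
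combine Martindale's theorem on generalized identities \cite{Ma} with the method
of record times of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}.

\section{Stationary measures on compact modules}

{\bf Definitions:} Throughout, $R$ is a countable associative ring with
identity, $d\ge2$, and $M=M_d(R)$ is the matrix ring, with matrix units $e_{ij}$.
Ideals are two-sided unless we say otherwise. The ideals of $M$ are the sets
$M_d(\af)$ with $\af$ an ideal of $R$. The {\bf elementary group} $E_d(R)$ is
generated by the matrices $1+re_{ij}$, $r\in R$, $i\ne j$. We fix a group $G$
with
$$
E_d(R)\subset G\subset GL(d,R).
$$
The additive span of $G$ is a subring which contains every $re_{ij}$ with
$i\ne j$. Hence it is all of $M$. We recall also Whitehead's lemma: for a unit
$u\in R$, a diagonal matrix with entries $u,u^{-1},1,\dots,1$, in any order,
belongs to $E_d(R)$.

A {\bf module} is a countable unital right $M$-module $V$. The basic example is
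the module $R^d$ of row vectors. The dual group $X=\widehat V$ is compact and
metrizable. We write $\la v,x\ra\in\T=\R/\Z$ for the pairing, and $W^\perp$ for
the annihilator in $X$ of a subset $W\subset V$. The group $G$ acts on $X$ by
$\la v,gx\ra=\la vg,x\ra$. With $\ee(t)=e^{2\pi it}$, the Fourier coefficients
of a probability measure $\mu$ on $X$ are
$$
\hat\mu(v)=\int\ee(\la v,x\ra)\,d\mu(x),
$$
so that $\widehat{g\mu}(v)=\hat\mu(vg)$.

By $m$ we always denote a probability measure on $G$ whose support generates
$G$ as a semigroup. The measure $\mu$ is {\bf $m$-stationary} if $m*\mu=\mu$,
that is, if
\begin{equation}\label{stat}
\hat\mu(v)=\sum_g m(g)\hat\mu(vg)\qquad(v\in V).
\end{equation}
The action on $X$ is {\bf $m$-stiff} if every $m$-stationary measure is
$G$-invariant, and it is {\bf stiff} if it is $m$-stiff for every $m$. A
stationary measure is {\bf ergodic} if it gives measure $0$ or $1$ to every
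invariant Borel set. The extreme stationary measures are ergodic. By the
Krein--Milman theorem it therefore suffices to test stiffness on ergodic
measures.

\br

Let $\om=(\xi_1,\xi_2,\dots)$ be a sequence of independent random elements of $G$
with law $m$, and put $\eta_n=\xi_1\cdots\xi_n$. We write $P$ and $\E$ for
probability and expectation. The following facts are standard. For the first see
\cite{F1} or \cite[Section 1]{FG}, and for the second see
\cite[Proposition 2.1]{FV}.

\begin{lem}\label{mart}
Let $\mu$ be $m$-stationary and let $g\in G$.
\begin{enumerate}
\item
The weak$^*$ limit $\mu_\om=\lim\eta_n\mu$ exists almost surely.
\item
For every $v\in V$ we have $\E\,\hat\mu(v\eta_ng)\to\hat\mu(v)$.
\item
There is a constant $c_g$ such that $m^{*n}*g\mu\le c_g\,\mu$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{stat} the sequence $\hat\mu(v\eta_n)$ is a bounded martingale with
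expectation $\hat\mu(v)$. It converges almost surely and in $L^1$, which gives
(1). Choose $k$ with $m^{*k}(g)>0$. Then
$$
m^{*k}(g)\,\E|\hat\mu(v\eta_ng)-\hat\mu(v\eta_n)|
\le\E|\hat\mu(v\eta_{n+k})-\hat\mu(v\eta_n)|\to0,
$$
which gives (2). Finally $\mu=m^{*k}*\mu\ge m^{*k}(g)\,g\mu$, and (3) follows on
convolving with $m^{*n}$.
\end{proof}

The $\mu_\om$ are called the {\bf conditional measures} of $\mu$. If $\mu$ is
invariant they all equal $\mu$.

\br

{\bf Definitions:} Let $V_0\subset V_1$ be submodules of $V$ such that $V_1/V_0$
is a union of finite submodules, and let $x\in V_0^\perp$. There is a unique
probability measure on $V_0^\perp$ with the following two properties. It is
invariant under translation by $V_1^\perp$, and its image in the dual of each
finite submodule of $V_1/V_0$ is uniform on the $G$-orbit of the image of $x$.
We call such a measure {\bf homogeneous}. By uniqueness it is $G$-invariant.
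When $V$ is Noetherian the module $V_1/V_0$ is finite, and the measure is the
average of the Haar measures on the finitely many cosets $gx+V_1^\perp$.

For $x\in X$ let
$$
V_x=\{v\in V:\la vM,x\ra=0\}
$$
be the largest submodule annihilated by $x$. We call a measure on $X$
{\bf faithful} if $V_x=0$ for almost every $x$. If $\mu$ is faithful and
stationary, then so is its image in the dual of any submodule.

\begin{lem}\label{red}
Let $\mu$ be an ergodic stationary measure on $X$. Then $V_x$ is almost
everywhere equal to a fixed submodule $V_0$, and $\mu$ is a faithful measure on
the dual of $V/V_0$. If every $v\in V/V_0$ with $\hat\mu(v)\ne0$ generates a
finite submodule, then $\mu$ is homogeneous.
\end{lem}

\begin{proof}
Each of the countably many sets $\{x:v\in V_x\}$ is closed and invariant, and the
first assertion follows. Let $V_1/V_0$ be the union of all finite submodules of
$V/V_0$. By assumption $\hat\mu$ vanishes outside $V_1$, so $\mu$ is invariant
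under translation by $V_1^\perp$. Its image in the dual of a finite submodule of
$V_1/V_0$ is an ergodic stationary measure on a finite $G$-set. Such a measure is
uniform on a single orbit. Any point of $\supp\mu$ now serves as $x$.
\end{proof}

\section{Examples}

A ring is a {\bf PI ring} if it satisfies a multilinear identity
$$
\sum_{\pi\in S_n}c_\pi\, y_{\pi(1)}\cdots y_{\pi(n)}=0
$$
with integer coefficients, one of which is $1$. Commutative rings, and subrings
of matrix rings over them, are PI rings. Our general reference for ring theory
is \cite{MR}. The following examples, all with $V=R^d$, illustrate the theorems
proved below.

\br

{\bf 1.}\ (\cite{FV}) For $R=\Z$ we have $E_d(R)=SL(d,\Z)$ and $X=\T^d$. The
action is stiff. The same holds for the solenoids dual to $\Z[1/p]^d$ and $\Q^d$,
and for the dual of $\F_p[t]^d$.

\br

{\bf 2.}\ For $R=\Z[t]$ the space $X$ is the infinite dimensional torus
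$(\T^d)^\N$, on which $t$ acts as the shift. Each nonzero ideal $\af$ gives a
closed invariant subgroup $(\af^d)^\perp$ which consists of $R$-torsion points.
For $\af=(p)$ it is a Cantor group, and for $\af=(t^2)$ it is a torus of
dimension $2d$ on which the action is not completely reducible. By theorem
\ref{comm} an ergodic stationary measure is either Haar measure on $X$ or the
average of the Haar measures on finitely many cosets of one of these subgroups.

\br

{\bf 3.}\ Let $R=k\la x,y\ra/(xy-yx-1)$ be the Weyl algebra, a Noetherian domain.
For $k=\F_p$ it is a finitely generated module over its center $\F_p[x^p,y^p]$,
and the action is stiff. For $k=\Z$ or $k=\Q$ it is not a PI ring, and by theorem
\ref{main} the action is not stiff.

\br

{\bf 4.}\ Let $H$ be a polycyclic group. The ring $R=\Z[H]$ is Noetherian, and it
is a PI ring exactly when $H$ has an abelian subgroup of finite index (see
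\cite{P}). By theorem \ref{main} this is also the condition for stiffness. Thus
the action is stiff for $H=\Z^k$, but not for the discrete Heisenberg group.

\br

{\bf 5.}\ Let $\Lambda$ be the free group on two generators, $R=\F_p[\Lambda]$
and $d\ge3$. Then $X$ is the full shift $(\F_p^d)^\Lambda$, and $E_d(R)$ acts on
it by linear cellular automata. This group is finitely generated and has
Kazhdan's property (T) \cite{EJ}. By theorem \ref{free} the action is not
$m$-stiff for some symmetric $m$ of finite support.

\section{Periodic characters}

{\bf Definitions:} An additive character $\chi$ of a countable ring $S$, with
values in $\T$, is {\bf periodic} if it vanishes on an ideal of finite index.
The periodic characters form a Borel set. Indeed, the largest ideal on which
$\chi$ vanishes is $\{f:\chi(SfS)=0\}$, and for each $N$ the condition that its
index be at most $N$ is closed.

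On each countable abelian group that occurs we fix a F\o lner sequence. The
{\bf mean} of a function is the limit of its averages along this sequence, and
the {\bf density} of a set is the mean of its indicator. The mean of
$\ee\circ\chi$ is $0$ unless the character $\chi$ is trivial. A coset of a
subgroup of infinite index has density $0$.

Put
$$
N^+=\bigoplus_{j\ge2}Re_{1j},\qquad N^-=\bigoplus_{i\ge2}Re_{i1},
$$
and write $N^\pm(\af)=N^\pm\cap M_d(\af)$ for an ideal $\af$ of $R$. For
$r,t\in N^+$ and $s\in N^-$ the matrix
\begin{equation}\label{gamma}
\gamma(r,s,t)=(1+r)(1+s)(1+t)=1+r+t+(1+r)s(1+t)
\end{equation}
belongs to $E_d(R)$. The next lemma holds over any ring. It takes the place of
the equidistribution theorem of Weyl which is used in \cite{FV}.

\begin{lem}\label{weyl}
For every character $\chi$ of $M$ and every $t\in N^+$ the iterated mean
$$
\Psi_\chi(t)=\mean_{r\in N^+}\ \mean_{s\in N^-}\ \ee\bigl(\chi(\gamma(r,s,t))\bigr)
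$$
exists. If $\chi$ is not periodic, then $\Psi_\chi$ vanishes outside a set of
density $0$.
\end{lem}

\begin{proof}
We first note that a right or left $R$-submodule $K$ of finite index in $N^+$
contains $N^+(\af)$ for some ideal $\af$ of finite index. One takes for $\af$ the
annihilator of the finite module $N^+/K$.

By \eqref{gamma} the mean over $s$ equals $\ee(\chi(1+r+t))\,\ch_{D_t}(r)$, where
$$
D_t=\{r\in N^+:\chi((1+r)N^-(1+t))=0\}.
$$
This set is either empty or a coset of the right $R$-submodule
$$
K_t=\{r\in N^+:\chi(rN^-(1+t))=0\}.
$$
If $K_t$ has infinite index, the mean over $r$ is $0$. Otherwise $\ch_{D_t}$ is a
linear combination of the functions $\ee\circ\theta$, with $\theta$ a character
of $N^+/K_t$. Hence $\Psi_\chi(t)$ exists, and it can be nonzero only if
\begin{equation}\label{three}
D_t\ne\emptyset,\qquad[N^+:K_t]<\infty,\qquad\chi(K_t)=0.
\end{equation}
Suppose that the set $\Theta$ of all $t$ satisfying \eqref{three} does not have
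density $0$. We show that $\chi$ is periodic.

Fix $t_0\in\Theta$ and an ideal $\af$ of finite index with
$N^+(\af)\subset K_{t_0}$. Then $\chi$ vanishes on $N^+(\af)$. For
$r\in N^+(\af)$ and $s\in N^-$ we have $\chi(rs+rst_0)=0$ and
$rst_0\in N^+(\af)$. Thus $\chi$ vanishes also on $\af e_{11}$, and so on the
whole first row $e_{11}M_d(\af)$.

Now let $t\in\Theta$ and choose $r\in D_t$. For $s\in N^-(\af)$ the matrix
$rs(1+t)$ lies in $e_{11}M_d(\af)$, so that
\begin{equation}\label{col}
\chi(s(1+t))=-\chi(rs(1+t))=0.
\end{equation}
Since $N^-(\af)$ has finite index in $N^-$, there are only finitely many distinct
characters $s\mapsto\chi(s(1+t))$ of $N^-$ with $t\in\Theta$. This means that
$\Theta$ is covered by finitely many cosets of the left $R$-submodule
$$
L=\{t\in N^+:\chi(N^-t)=0\}.
$$
Therefore $L$ has finite index, and it contains $N^+(\bfr)$ for an ideal
$\bfr\subset\af$ of finite index. It follows that $\chi(\bfr e_{ij})=0$ for
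$i,j\ge2$. Finally, for $s\in N^-(\bfr)$, equation \eqref{col} gives
$\chi(s)=-\chi(st_0)=0$. Thus $\chi$ vanishes on $M_d(\bfr)$.
\end{proof}

\begin{cor}\label{rand}
Let $\chi$ be a random character of $M$ such that $\E\,\ee(\chi(g))$ has the same
value $c$ for all $g\in E_d(R)$. Then $\chi$ is periodic with probability at
least $|c|$.
\end{cor}

\begin{proof}
By bounded convergence $\E\,\Psi_\chi(t)=c$ for every $t$. The F\o lner averages
of $\Psi_\chi$ are bounded by $1$, and they tend to $0$ when $\chi$ is not
periodic. Another application of bounded convergence completes the proof.
\end{proof}

Invariant measures and orbit closures can now be described without any hypothesis
on $R$.

\begin{prop}\label{inv}
For every ring $R$ and every module $V$, the ergodic invariant measures on $X$
are homogeneous, and every orbit closure is the support of a homogeneous measure.
\end{prop}

\begin{proof}
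Let $\mu$ be invariant and faithful, and let $\hat\mu(v)\ne0$. Apply corollary
\ref{rand} to $\chi(f)=\la vf,x\ra$, where $x$ has law $\mu$. We find a point $x$
with $V_x=0$ and an ideal $I$ of finite index with $vI\subset V_x$. Hence $vM$ is
finite. The first assertion follows by lemma \ref{red}.

Let $Y$ be the orbit closure of a point $x$. Replacing $V$ by $V/V_x$ we may
assume that $V_x=0$. Let $V_1$ be the union of the finite submodules. For
$v\notin V_1$ the character $f\mapsto\la vf,x\ra$ is not periodic. Average the
point masses at $\gamma(r,s,t)x$ over $s$ and then over $r$, and take a limit
point of the averages over $t$. By lemma \ref{weyl} we obtain a measure on $Y$
whose Fourier coefficients vanish outside $V_1$. Thus the closed invariant set
$Y'=\{y:y+V_1^\perp\subset Y\}$ is nonempty. The image of $Y$ in
$\widehat{V_1}$ is an inverse limit of finite orbits. It is therefore minimal,
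and equals the image of $Y'$. Hence $Y=Y'$, and this is the support of the
homogeneous measure defined by $0$, $V_1$ and $x$.
\end{proof}

\br

For a stationary measure the coefficients $\hat\mu(vg)$ may vary with $g$, but
they become constant in a limit along the walk. The following construction is
that of \cite[Sections 3 and 4]{FV}.

\br

{\bf Definitions:} Let $\mu$ be $m$-stationary and let $v\in V$. Let $x$ be a
random point with law $\mu$, independent of the walk, and define random
characters of $M$ by
\begin{equation}\label{chin}
\chi_n(f)=\la v\eta_nf,x\ra\qquad(f\in M).
\end{equation}
A limit in law of a subsequence of $(\chi_n)$ will be called a {\bf limit
character} of $(\mu,v)$. Limit characters exist because $\widehat M$ is compact
and metrizable.

\begin{prop}\label{limit}
A limit character of $(\mu,v)$ is periodic with probability at least
$|\hat\mu(v)|$.
\end{prop}

\begin{proof}
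For $g\in G$ we have
$\E\,\ee(\chi_n(g))=\E\,\hat\mu(v\eta_ng)\to\hat\mu(v)$ by lemma \ref{mart}. Now
apply corollary \ref{rand}.
\end{proof}

\section{Actions over commutative rings are stiff}

Periodicity is not an open condition, so proposition \ref{limit} does not by
itself show that any $\chi_n$ is periodic with positive probability. We can,
however, return from the limit along the center. For $v\in V$ let
$\Ann(vM)=\{f\in M:vMf=0\}$.

\begin{prop}\label{center}
Let $\mu$ be a faithful stationary measure and let $\hat\mu(v)\ne0$. Let $Z$ be
the center of the ring $S=M/\Ann(vM)$. Suppose that $\delta\in Z$ and that
$\delta S$ is contained in a finitely generated $Z$-submodule of $S$. Then
$\delta\af=0$ for some ideal $\af$ of finite index in $Z$.
\end{prop}

\begin{proof}
We regard $vM$ as an $S$-module and use the same letter for an element of $G$
and its image in $S$. Since $G$ spans $M$, there is a finite set $F\subset G$
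with
\begin{equation}\label{span}
\delta S\subset\sum_{g\in F}gZ.
\end{equation}
Let $\chi$ be a limit character of $(\mu,v)$, and let $n$ run through the
corresponding subsequence. The $\chi_n$ vanish on $\Ann(vM)$, so they and $\chi$
are characters of $S$. Define continuous maps
$\theta_g:\widehat S\to\widehat Z$ and $\pi:X\to\widehat Z$ by
$$
\theta_g(\psi)(\zeta)=\psi(g\zeta),\qquad\pi(y)(\zeta)=\la v\zeta,y\ra.
$$
Because $\zeta$ is central,
$$
\chi_n(g\zeta)=\la v\zeta\eta_ng,x\ra=\la v\zeta,\eta_ngx\ra,
$$
that is, $\theta_g(\chi_n)=\pi(\eta_ngx)$. By lemma \ref{mart}(3) the law of
$\theta_g(\chi_n)$ is at most $c_g\,\pi_*\mu$. The same bound then holds for the
law of $\theta_g(\chi)$.

Let $A\subset\widehat Z$ be the Borel set of periodic characters of $Z$. For a
continuous function $\phi:\widehat Z\to[0,1]$ we have
$$
\Bigl|\E\prod_{g\in F}\ch_A(\theta_g(\chi_n))
-\E\prod_{g\in F}\phi(\theta_g(\chi_n))\Bigr|
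\le\sum_{g\in F}c_g\,\|\ch_A-\phi\|_{L^1(\pi_*\mu)},
$$
and likewise with $\chi$ in place of $\chi_n$. The right hand side does not
depend on $n$ and can be made arbitrarily small. Consequently
$$
P\bigl(\theta_g(\chi_n)\in A\text{ for all }g\in F\bigr)\longrightarrow
P\bigl(\theta_g(\chi)\in A\text{ for all }g\in F\bigr).
$$
If $\chi$ vanishes on an ideal $I$ of finite index in $S$, then every
$\theta_g(\chi)$ vanishes on $I\cap Z$. By proposition \ref{limit} the limiting
probability is therefore positive.

Fix $n$ for which the probability on the left is positive. Since $\mu$ is
faithful, we find a value $w$ of $\eta_n$, a point $x$ with $V_x=0$, and ideals
$\af_g$ of finite index in $Z$ such that $\la vwg\af_g,x\ra=0$ for $g\in F$. Put
$\af=\bigcap_{g\in F}\af_g$. By \eqref{span} the point $x$ annihilates
$vwS\delta\af=vS\delta\af$. This is a submodule, so it is zero. By the definition
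of $S$ we conclude that $\delta\af=0$.
\end{proof}

\begin{thm}\label{comm}
Suppose that $R$ is commutative or, more generally, finitely generated as a
module over its center. Then for every module $V$ and every $m$, each ergodic
$m$-stationary measure on $\widehat V$ is homogeneous. In particular the action
is stiff.
\end{thm}

\begin{proof}
Let $\mu$ be faithful and stationary and let $\hat\mu(v)\ne0$. The ring
$S=M/\Ann(vM)$ is a finitely generated module over its center $Z$, so proposition
\ref{center} applies with $\delta=1$. It shows that $Z$ is finite. Hence $S$ and
$vM$ are finite, and lemma \ref{red} gives the result.
\end{proof}

\section{A structure theorem over Noetherian PI rings}

A Noetherian PI ring need not be finitely generated over its center. Its prime
quotients, however, have large centers. Recall that a proper ideal $J$ is
{\bf prime} if, for ideals $H$ and $H'$, the inclusion $HH'\subset J$ implies
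$H\subset J$ or $H'\subset J$. A ring is prime if its zero ideal is prime. The
center of a prime ring is an integral domain. We use the following theorem of
Formanek (\cite{Fo}; see also \cite[Section 13.6]{MR}).

\begin{thm}\label{formanek}
A prime PI ring with center $Z$ is isomorphic, as a $Z$-module, to a submodule of
$Z^k$ for some finite $k$.
\end{thm}

\begin{lem}\label{prime}
Let $R$ be a PI ring, $\mu$ a faithful stationary measure, and
$\hat\mu(v)\ne0$. If $\Ann(vM)$ is prime, then $vM$ is finite.
\end{lem}

\begin{proof}
The ring $S=M/\Ann(vM)$ is the $d\times d$ matrix ring over a prime quotient of
$R$, and has the same center $Z$ as that quotient. By theorem \ref{formanek} we
may regard $S$ as a $Z$-submodule of some $Z^k$. Let $K$ be the field of
fractions of $Z$, and choose $s_1,\dots,s_l\in S$ which form a basis of the
$K$-span of $S$. Extend the coordinate functionals of this basis to $K^k$, and
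let $\delta\in Z\setminus\{0\}$ be a common denominator of their coefficients.
Then $\delta S\subset\sum Zs_i$. By proposition \ref{center}, $\delta\af=0$ for
an ideal $\af$ of finite index in $Z$. As $Z$ is a domain, $\af=0$. So $Z$ is
finite, and with it $S\subset Z^k$ and $vM$.
\end{proof}

It remains to find a nonzero Fourier coefficient at a vector whose annihilator is
prime. The next lemma lets us move a nonzero coefficient into a smaller
submodule. It does not use a polynomial identity.

\begin{lem}\label{descent}
Let $R$ be right Noetherian, $V$ a finitely generated module, and $W$ its largest
finite submodule. Let $\mu$ be stationary and let $\hat\mu(v)\ne0$. If $H$ is an
ideal of $M$ with $vH\not\subset W$, then there is $u\in vH\setminus W$ with
$\hat\mu(u)\ne0$.
\end{lem}

\begin{proof}
The ring $M$ is right Noetherian. So $W$ exists, $V/W$ has no nonzero finite
submodule, and $M$ has only countably many right ideals.

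Suppose that $\hat\mu$ vanishes on $vH\setminus W$. Consider the random right
ideals
$$
H_n=\{f\in H:v\eta_nf\in W\}.
$$
For $f\in H$ we have $v\eta_nf\in vH$. Therefore, with $\chi_n$ as in
\eqref{chin},
$$
|\E\,\ee(\chi_n(f))|=|\E\,\hat\mu(v\eta_nf)|\le P(f\in H_n).
$$
The right ideals contained in $H$ form a closed subset of $\{0,1\}^H$. Pass to a
subsequence along which $\chi_n$ converges in law to a limit character $\chi$,
and $H_n$ converges in law to a random right ideal $H_\infty$. Then
\begin{equation}\label{dom}
|\E\,\ee(\chi(f))|\le P(f\in H_\infty)\qquad(f\in H).
\end{equation}
By proposition \ref{limit} and countability, there is a fixed ideal $I$ of finite
index in $M$ with $P(\chi(I)=0)>0$. Averaging over $H\cap I$ we get
$$
\mean_{f\in H\cap I}\E\,\ee(\chi(f))=P\bigl(\chi(H\cap I)=0\bigr)>0.
$$
If $H_\infty$ had infinite index in $H$ almost surely, then $H_\infty\cap I$
would have density $0$ in $H\cap I$, and the mean of the right hand side of
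\eqref{dom} over $H\cap I$ would be $0$. Hence there is a right ideal $L$ of
finite index in $H$ with $P(H_\infty=L)>0$.

Since $L$ is finitely generated, the right ideals which contain $L$ form an open
set. So $P(H_n\supset L)>0$ for some $n$. Thus for some $g\in G$ the image of
$vgH$ in $V/W$ is finite. This image is a submodule, so it is zero. But $gH=H$,
and we obtain $vH\subset W$, a contradiction.
\end{proof}

\begin{thm}[A structure theorem over Noetherian PI rings]\label{noeth}
Let $R$ be a right Noetherian PI ring. Then for every module $V$ and every $m$,
each ergodic $m$-stationary measure on $\widehat V$ is homogeneous. In particular
the action is stiff.
\end{thm}

\begin{proof}
Let $\mu$ be faithful and stationary. By lemma \ref{red} we have to show that a
vector with nonzero Fourier coefficient generates a finite submodule. Passing to
the submodule generated by such a vector, we may assume that $V$ is finitely
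generated. Let $W$ be its largest finite submodule. We must show that
$$
\Sigma=\{u\in V\setminus W:\hat\mu(u)\ne0\}
$$
is empty. Suppose it is not. For $u\in\Sigma$ consider the proper ideal
$$
J(u)=\{f\in M:uMf\subset W\},
$$
and choose $v\in\Sigma$ for which $J=J(v)$ is maximal among these ideals. If
$u\in\Sigma\cap vM$ then $J(u)\supset J$, so that $J(u)=J$. For an ideal $H$, the
inclusion $vH\subset W$ is equivalent to $H\subset J$. Lemma \ref{descent} thus
says that
\begin{equation}\label{meet}
H\not\subset J\quad\Longrightarrow\quad\Sigma\cap vH\ne\emptyset.
\end{equation}

{\it The ideal $J$ is prime.} Let $HH'\subset J$ and $H\not\subset J$. By
\eqref{meet} there is $u\in\Sigma\cap vH$. Then $uMH'\subset vHH'\subset W$, so
$H'\subset J(u)=J$.

{\it There is $u\in\Sigma$ with $\Ann(uM)=J$.} The annihilator $I_0$ of $W$ is an
ideal of finite index. The bimodule $J/JI_0$ is finitely generated as a right
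module over the finite ring $M/I_0$, hence finite. Its left annihilator $I_1$ is
therefore an ideal of finite index, and $I_1J\subset JI_0$. On the other hand $J$
has infinite index, because the image of $vM$ in $V/W$ is infinite. So
$I_1\not\subset J$, and by \eqref{meet} there is $u\in\Sigma\cap vI_1$. Now
$$
uMJ\subset vI_1J\subset vJI_0\subset WI_0=0,
$$
whence $J\subset\Ann(uM)\subset J(u)=J$.

By lemma \ref{prime} the module $uM$ is finite. This contradicts $u\notin W$.
\end{proof}

\section{Random subgroups}

We turn to the construction of stationary measures which are not invariant.

\br

{\bf Definitions:} Let $T$ be an additive subgroup of a module $V$. With it we
associate the random subgroup
$$
T_\om=\{v\in V:v\eta_n\in T\text{ for all sufficiently large }n\}.
$$
Let $\mu^T$ be the average, over $\om$, of the Haar measures of the closed
subgroups $T_\om^\perp$. Its Fourier coefficients are
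$\widehat{\mu^T}(v)=P(v\in T_\om)$.

\begin{lem}\label{haar}
The measure $\mu^T$ is $m$-stationary, and its conditional measures are the Haar
measures of the groups $T_\om^\perp$. Suppose that $v,v'$ lie in one $G$-orbit
and that, with positive probability, $v\in T_\om$ and $v'\notin T_\om$. Then
$\mu^T$ is not invariant.
\end{lem}

\begin{proof}
By the independence of the steps,
$$
\widehat{\mu^T}(u\eta_n)=P(u\in T_\om\mid\xi_1,\dots,\xi_n)\qquad(u\in V).
$$
Taking expectations for $n=1$ gives \eqref{stat}. As $n\to\infty$ the right hand
side tends almost surely to $\ch_{T_\om}(u)$, which identifies the conditional
measures. If $\mu^T$ is invariant they all equal $\mu^T$, and then $T_\om$ is
almost surely $G$-invariant.
\end{proof}

The next proposition is proved by the method of record times of \cite{FHTV} (see
also \cite{EK}). A general topological criterion of the same kind is announced in
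the introduction of \cite{FV}. We prove directly the statement that we need.

\begin{prop}\label{records}
Let $T$ be a subgroup of $V$, and let $D\subset V$ be a set which contains two
points $v\in T$ and $v'\notin T$ of one $G$-orbit. Assume that for all finite
sets $U\subset D$ and $B\subset G$ there is $\sig\in G$ such that
\begin{equation}\label{keep}
u\sig^\ep b\in D\qquad\text{and}\qquad
\bigl(u\sig^\ep b\in T\iff u\in T\bigr)
\end{equation}
for all $u\in U$, $b\in B$ and $\ep=\pm1$. Then there is a symmetric measure $m$
on $G$, of full support and finite entropy, for which $\mu^T$ is not invariant.
\end{prop}

\begin{proof}
Enumerate $G=\{g_1,g_2,\dots\}$ and put $U_1=\{v,v'\}$. Suppose that $U_k$ and
$\sig_1,\dots,\sig_{k-1}$ are defined. Let $B_k$ be the set of products of at most
$(k+1)^2$ of the elements $\sig_j^{\pm1},g_j^{\pm1}$ with $j<k$, the empty
product included. Choose $\sig_k$ satisfying \eqref{keep} for $U_k$ and $B_k$,
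and put
$$
U_{k+1}=U_k\cup U_k\sig_kB_k\cup U_k\sig_k^{-1}B_k\subset D.
$$

A step of the walk is drawn as follows. First choose a {\bf level} $k\ge1$ with
probability $1/(k(k+1))$. Next choose $g_k$ with probability $2^{-k}$ and
$\sig_k$ otherwise. In the latter case we call the step {\bf regular}. Finally,
invert the chosen element with probability $1/2$. The law $m$ of a step is
symmetric, and it has full support and finite entropy. The level exceeds $k$ with
probability $1/(k+1)$. Given that it is at least $k$, it equals $k$ with
probability $1/(k+1)$.

Let $\tau_k$ be the time of the first step of level greater than $k$. Let $A_k$
be the event that $\tau_k\le(k+1)^2$, that at most one step of level $k$ occurs
before $\tau_k$, and that this step, if it occurs, is regular. Fix $k_0$ and
condition on the event, of positive probability, that the first step is regular
and has level $k_0$. For $k\ge k_0$ the conditional probability that
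$\tau_k>(k+1)^2$ is
$$
\Bigl(1-\frac1{k+1}\Bigr)^{(k+1)^2-1}\le e^{-k}.
$$
The other requirements in $A_k$ fail with conditional probability $1/(k_0+1)$
when $k=k_0$, and at most $(k+1)^{-2}+2^{-k}$ when $k>k_0$. For large $k_0$ the
sum of all these bounds is less than $1$. Hence with positive probability the
first step is regular of level $k_0$ and all the events $A_k$, $k\ge k_0$, occur.

On this event let $k_0<k_1<\cdots$ be the successive record values of the level.
Cutting the path at the record times, we can write every $\eta_n$ as
$$
\eta_n=\sig_{k_0}^{\pm1}b_0\,\sig_{k_1}^{\pm1}b_1\cdots\sig_{k_j}^{\pm1}b_j,
\qquad b_i\in B_{k_i}.
$$
The factor $\sig_{k_i}^{\pm1}b_i$ maps $U_{k_i}$ into
$U_{k_i+1}\subset U_{k_{i+1}}$, and by \eqref{keep} it preserves both membership
and non-membership in $T$. Thus $v\eta_n\in T$ and $v'\eta_n\notin T$ for all $n$.
Lemma \ref{haar} now applies.
\end{proof}

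{\bf Example:} {\bf 6.}\ The word ``right'' cannot be replaced by ``left'' in
theorem \ref{noeth}. Let $L=\Z[s,s^{-1}]$ and
$$
R=\begin{pmatrix}L&L\\0&\Z\end{pmatrix}.
$$
This is a finitely generated, left Noetherian PI ring. We write an element of $M$
as a triple $(\alpha,\beta,\rho)$, with $\alpha,\beta\in M_d(L)$ and
$\rho\in M_d(\Z)$. The module $V=L^d\oplus L^d$, with
$$
(u_1,u_2)(\alpha,\beta,\rho)=(u_1\alpha,\ u_1\beta+u_2\rho),
$$
is a direct summand of $R^d$. Let $T$ consist of the pairs in which $u_2$ has zero
constant term, and let $D=V$. Writing $e_1,\dots,e_d$ for the standard row
vectors, the points $(e_1,0)\in T$ and $(e_1,e_2)\notin T$ lie in one orbit. By
Whitehead's lemma $E_d(R)$ contains $\sig=(\alpha_N,0,1)$, where
$\alpha_N=\diag(s^N,\dots,s^N,s^{-(d-1)N})$. For $b=(\alpha,\beta,\rho)\in G$ the
second component of $u\sig^{\pm1}b$ is $u_1\alpha_N^{\pm1}\beta+u_2\rho$. For
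large $N$ the first summand has zero constant term, and $\rho$ is invertible over
$\Z$. So \eqref{keep} holds, and the action is not stiff.

\br

The measures of proposition \ref{records} have infinite support. Over the group
ring of a free group a finitely supported measure suffices.

\begin{thm}\label{free}
Let $\Lambda$ be the free group on generators $a,b$, let $R=\Z[\Lambda]$ or
$R=\F_p[\Lambda]$, and let $G=E_d(R)$ with $d\ge3$. There is a symmetric, finitely
supported, generating measure $m$ on $G$ for which the action on the dual of
$R^d$ is not $m$-stiff.
\end{thm}

\begin{proof}
The ring $R$ is finitely generated and $d\ge3$, so the relations
$[1+re_{ij},1+se_{jk}]=1+rse_{ik}$, for distinct $i,j,k$, show that $G$ is finitely
generated. Let $m_0$ be the uniform measure on a finite symmetric generating set.
For $y,z\in\Lambda$ we have
$$
\diag(y,y^{-1})\diag(z,z^{-1})\diag((zy)^{-1},zy)=\diag(yzy^{-1}z^{-1},1).
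$$
By Whitehead's lemma $G$ therefore contains the commutator subgroup of $\Lambda$,
embedded as scalar matrices. Choose two non-commuting elements $c_1,c_2$ of this
subgroup, and let $\lambda$ be uniform on $\{c_1^{\pm1},c_2^{\pm1}\}$. They
generate a free group, so convolution by $\lambda$ has norm $\sqrt3/2$ on
$\ell^2(\Lambda)$ by Kesten's theorem \cite{K}. Put $m=(1-\ep)\lambda+\ep m_0$,
with $\ep>0$ to be chosen.

The support of a vector or a matrix over $R$ is the finite subset of $\Lambda$
formed by the supports of its entries. Clearly
$\supp(vg)\subset\supp v\cdot\supp g$. Let
$$
\kappa(y)=m\{g:y\in\supp g\}\qquad(y\in\Lambda).
$$
Then $\kappa=(1-\ep)\lambda+\ep\kappa_0$, where $\kappa_0$ is finitely supported
and does not depend on $\ep$. Fix $\ep$ so small that convolution by $\kappa$ has
norm less than $1$. The function $h=\sum_{n\ge0}\kappa^{*n}$ then belongs to
$\ell^2(\Lambda)$, and so it tends to $0$ at infinity.

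Let $l$ be the largest word length in the support of $\kappa$, and let $B$ be the
ball of radius $l$ about the identity of $\Lambda$. By the independence of the
steps,
$$
P\bigl(z\in\supp(ye_1\eta_n)\bigr)\le\kappa^{*n}(y^{-1}z)\qquad(y,z\in\Lambda).
$$
The probability that $\supp(ye_1\eta_n)$ meets $B$ for some $n\ge0$ is thus at
most $\sum_{z\in B}h(y^{-1}z)$, which tends to $0$ as $y\to\infty$. If it never
meets $B$, then by induction on $n$ every word in this nonempty set has the same
first letter as $y$.

Let $T$ be the group of vectors supported on the reduced words which begin with
$a$. We have shown that, as $N\to\infty$,
$$
\widehat{\mu^T}(a^Ne_1)\to1,\qquad\widehat{\mu^T}(b^Ne_1)\to0.
$$
By Whitehead's lemma all the vectors $ye_1$ lie in one $G$-orbit. Hence the
stationary measure $\mu^T$ is not invariant.
\end{proof}

\section{Stiffness forces a polynomial identity}

{\bf Definitions:} Let $S$ be a prime ring. Its {\bf central closure} is a prime
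ring $Q=SC$ containing $S$, whose center $C$ is a field, the {\bf extended
centroid} of $S$. For each nonzero $q\in Q$ there is an ideal $\af$ of $S$ such
that $q\af$ and $\af q$ are nonzero subsets of $S$. If $S$ is simple then $Q=S$.
For these facts see \cite{Ma} or \cite[Chapter 2]{BMM}.

Let $Q\la Y\ra$ denote the free product, over $C$, of $Q$ and the free algebra on
a set $Y$ of variables. It is a direct sum indexed by the words $y_1\cdots y_k$
in $Y$. The summand of such a word is identified with the tensor power
$Q^{\otimes(k+1)}$ over $C$, by
\begin{equation}\label{tensor}
q_0\otimes\cdots\otimes q_k\longmapsto q_0y_1q_1\cdots y_kq_k.
\end{equation}
A {\bf generalized identity} of $S$ is a nonzero element of some $Q\la Y\ra$
which vanishes whenever the variables are given values in $S$. We recall
Martindale's theorem (\cite{Ma}; see also \cite[Chapter 6]{BMM}).

\begin{thm}\label{martindale}
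If a prime ring $S$ has a generalized identity, then $Q$ contains an idempotent
$p$ such that $pQ$ is a minimal right ideal and $pQp$ is a division algebra of
finite dimension over $C$.
\end{thm}

The following consequence is well known.

\begin{cor}\label{gpi}
Let $S$ be a prime ring which is right Noetherian, or simple, or a domain. If $S$
has a generalized identity, then it is a PI ring.
\end{cor}

\begin{proof}
By theorem \ref{martindale} the socle of $Q$, the sum of its minimal right ideals,
is a nonzero ideal. In each case it has finite length. In the Noetherian case, an
infinite direct sum of nonzero right ideals of $Q$ would give one in $S$ on
intersecting each summand with $S$. In the simple case the socle contains $1$. If
$S$ is a domain then so is $Q$, and $p=1$. A prime ring with a nonzero socle of
finite length is simple Artinian. So $Q$ is a matrix ring over $pQp$ and has
finite dimension over $C$. Hence $S$ is a PI ring.
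\end{proof}

In the absence of generalized identities, a suitable element of $E_d(S)$ creates
no unexpected linear relations.

\begin{lem}\label{generic}
Let $S$ be a prime ring with no generalized identity. Let $W\subset Q^d$ and
$F\subset M_d(Q)$ be nonzero subspaces of finite dimension over $C$. Then there is
$\sig\in E_d(S)$ such that the $C$-linear map
\begin{gather*}
\Phi_\sig:W\oplus(W\otimes F)\oplus(W\otimes F)\to Q^d,\\
(w,\ w'\otimes f',\ w''\otimes f'')\mapsto w+w'\sig f'+w''\sig^{-1}f'',
\end{gather*}
is injective.
\end{lem}

\begin{proof}
We first treat a matrix with variable entries. In \eqref{gamma} let the entries
$r_j,s_i,t_j$ $(2\le i,j\le d)$ of $r,s,t$ be distinct variables. The entries of
$\gamma=\gamma(r,s,t)$ are
\begin{align*}
\gamma_{11}&=1+\sum_kr_ks_k,&\gamma_{1j}&=r_j+t_j+\sum_kr_ks_kt_j,\\
\gamma_{i1}&=s_i,&\gamma_{ij}&=\delta_{ij}+s_it_j.
\end{align*}
Each entry has a {\it private word}: a nonempty word which occurs in it with
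coefficient $\pm1$ and occurs in no other entry. We can take $r_2s_2$, $r_j$,
$s_i$ and $s_it_j$ respectively. The same is true of
$\gamma^{-1}=\gamma(-t,-s,-r)$.

Let $\gamma'$ be a copy of $\gamma$ in new, primed variables, and put
$\tilde\sig=\gamma\gamma'$. For $1\le i,j\le d$, the product of the private words
of $\gamma_{i1}$ and $\gamma'_{1j}$ occurs in $\tilde\sig_{ij}$ with coefficient
$\pm1$, and in no other entry of $\tilde\sig$. It does not occur in
$\tilde\sig^{-1}$, where no unprimed letter precedes a primed one. The same
argument applies to the entries of $\tilde\sig^{-1}$. So each of the $2d^2$
entries of $\tilde\sig$ and $\tilde\sig^{-1}$ has a word which is private among
all of them.

The map $\Phi_{\tilde\sig}$, with values in $Q\la Y\ra^d$, is injective. Indeed,
suppose that it kills $(w,\tau',\tau'')$. The tensor
$\tau'\in Q^d\otimes M_d(Q)$ has components $\tau'_{i,jl}\in Q\otimes Q$. Consider
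the $l$-th coordinate of the image, and its part in the summand \eqref{tensor} of
the private word of $\tilde\sig_{ij}$. This part is $\pm\tau'_{i,jl}$ with factors
$1$ inserted in the middle. Hence $\tau'=0$. Likewise $\tau''=0$, and then $w=0$.

It remains to specialize the variables, which we do by means of a Capelli
polynomial. Let $u_1,\dots,u_n$ be a basis of the domain of $\Phi_{\tilde\sig}$.
With new variables $z_1,\dots,z_d$, the elements
$$
p_i=\sum_{l=1}^d\Phi_{\tilde\sig}(u_i)_l\,z_l\qquad(1\le i\le n)
$$
are linearly independent over $C$. Their alternating tensor is therefore nonzero.
With further new variables $y_1,\dots,y_{n-1}$ it follows from \eqref{tensor} that
$$
\sum_{\pi\in S_n}\sgn(\pi)\,p_{\pi(1)}y_1p_{\pi(2)}\cdots y_{n-1}p_{\pi(n)}\ne0.
$$
Since $S$ has no generalized identity, this expression remains nonzero for some
values of all the variables in $S$. It is alternating and $C$-multilinear in the
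$p_i$, so the values of the $p_i$ are linearly independent. Let $\sig\in E_d(S)$
be the value of $\tilde\sig$. Then the vectors $\Phi_\sig(u_i)$ are linearly
independent as well.
\end{proof}

\begin{thm}\label{converse}
Suppose that $R$ has a prime quotient $S$ with no generalized identity. Then there
is a symmetric measure $m$ on $G$, of full support and finite entropy, for which
the action on the dual of $R^d$ is not $m$-stiff. This applies in particular if
$R$ has a quotient which is a simple ring or a domain and is not a PI ring.
\end{thm}

\begin{proof}
The dual of $V=S^d$ is a closed invariant subgroup of the dual of $R^d$. So it
suffices to verify the hypothesis of proposition \ref{records} for $V$. Enumerate
$G=\{g_1,g_2,\dots\}$, and let $F_k\subset M_d(Q)$ be the $C$-span of the images
of $g_1,\dots,g_k$. We define finite dimensional subspaces $T_k\subset W_k$ of
$Q^d$, starting with $T_1=Ce_1$ and $W_1=Ce_1+Ce_2$. Given $W_k$, apply lemma
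\ref{generic} to $W_k$ and $F_k$, and lift the resulting element of $E_d(S)$ to
$\sig_k\in E_d(R)$. Put
\begin{align*}
W_{k+1}&=W_k+W_k\sig_kF_k+W_k\sig_k^{-1}F_k,\\
T_{k+1}&=T_k+T_k\sig_kF_k+T_k\sig_k^{-1}F_k,
\end{align*}
where products of subspaces denote linear spans. The map $\Phi_{\sig_k}$
identifies $W_{k+1}$ with $W_k\oplus(W_k\otimes F_k)\oplus(W_k\otimes F_k)$, and
$T_{k+1}$ with $T_k\oplus(T_k\otimes F_k)\oplus(T_k\otimes F_k)$. Hence
$T_{k+1}\cap W_k=T_k$, and for $u\in W_k$ and nonzero $f\in F_k$,
\begin{equation}\label{iff}
u\sig_k^{\pm1}f\in T_{k+1}\iff u\in T_k.
\end{equation}

Let $T=V\cap\bigcup T_k$ and $D=V\cap\bigcup W_k$. A vector of $V\cap W_k$ lies in
$T$ exactly when it lies in $T_k$. In particular $e_1\in T$ and $e_2\notin T$, and
these two vectors lie in one orbit. Given finite sets $U\subset D$ and
$B\subset G$, choose $k$ with $U\subset W_k$ and $B\subset\{g_1,\dots,g_k\}$. By
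\eqref{iff} the element $\sig_k$ satisfies \eqref{keep}. The last assertion of the
theorem follows from corollary \ref{gpi}.
\end{proof}

\begin{thm}\label{main}
Let $R$ be a countable right Noetherian ring, $d\ge2$, and
$E_d(R)\subset G\subset GL(d,R)$. The following are equivalent.
\begin{enumerate}
\item
$R$ is a PI ring.
\item
The action of $G$ on the dual of every module is stiff.
\item
The action of $G$ on the dual of $R^d$ is stiff.
\item
The action of $G$ on the dual of $R^d$ is $m$-stiff for every symmetric $m$ of
full support and finite entropy.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{noeth} shows that (1) implies (2). Clearly (2) implies (3) and (3)
implies (4). Assume (4). By theorem \ref{converse} every prime quotient of $R$ has
a generalized identity, and by corollary \ref{gpi} it is a PI ring. In a right
Noetherian ring every ideal contains a finite product of prime ideals, as one sees
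by considering a maximal counterexample. So there are prime ideals
$\mathfrak p_1,\dots,\mathfrak p_k$ whose product is zero. Let $f_i$ be a
multilinear identity of $R/\mathfrak p_i$ with a coefficient $1$, the $f_i$ being
written in disjoint sets of variables. Then $f_1\cdots f_k$ is such an identity
for $R$.
\end{proof}

\begin{rmk}
By proposition \ref{inv}, in all the actions of theorems \ref{free} and
\ref{converse} the orbit closures and the ergodic invariant measures are
homogeneous, just as they are on the torus. By lemma \ref{haar} the stationary
measures we have constructed are themselves averages of Haar measures of closed
subgroups. They fail to be invariant because the subgroup depends on the path of
the random walk.
\end{rmk}

\begin{prob}
Let $R$ be the Weyl algebra over $\Z$ and let $d\ge3$. Is the action of $E_d(R)$
on the dual of $R^d$ $m$-stiff for every finitely supported $m$?
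\end{prob}

\end{document}
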